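# A short proof of the Colbois–Savo bound for the ground state energy with zero magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colbois and Savo proved that the lowest magnetic Neumann eigenvalue of a closed potential on a planar domain Ω with n holes is at most 544πn/|Ω|. We give a half-page proof, with the constant 24π, by integrating the Rayleigh inequality over the translates of one function. The same method bounds all higher eigenvalues. It also allows n to be replaced by the total distance of the fluxes from the integers.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary, with area $|\Omega|$ and $n$ holes. Let $A$ be a real closed 1-form, smooth on $\overline\Omega$. We identify 1-forms with vector fields and write $\nabla^Au=\nabla u-iAu$. The magnetic Neumann Laplacian has eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots$, and

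$$
\lambda_1\int_\Omega|u|^2\le\int_\Omega|\nabla^Au|^2\qquad\text{for all }u\in H^1(\Omega,\mathbb C). \tag{1}
$$

The flux $\Phi_j$ is $1/2\pi$ times the circulation of $A$ around the $j$-th hole.

### Previous results

The main theorem of Colbois and Savo [3, Theorem 1] is

$$
\lambda_1\le 544\pi\,\frac{n}{|\Omega|}.
$$

They also show that the linear dependence on $n$ is optimal. To my knowledge, theirs is the only proof for general $n$ in the literature, and their constant has not been improved.

For a potential with a single pole, Colbois, Provenzano and Savo [2] proved a sharp result: among domains of given area, the disc centred at the pole maximizes $\lambda_1$. Michetti, Provenzano and Savo [6] obtained sharp bounds for simply connected surfaces with one or two poles and for annuli. These results do not cover an arbitrary number of holes.

### What is new

The main contribution is a short proof of the Colbois–Savo theorem, under the same hypotheses and with a smaller constant.

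**Theorem 1.** $\displaystyle\lambda_1\le 24\pi\,\frac{n}{|\Omega|}$.

The proof in [3] marks a point in each hole and observes that $A$ can be gauged away on any disc avoiding the marked points. We keep this step. Most of their work goes into finding such a disc that also satisfies the doubling estimate
$$|B(p,2r)\cap\Omega|\le34\,|B(p,r)\cap\Omega|.$$
This uses a packing estimate, a maximal net, a bound on the overlap of a covering, and an argument by contradiction.

We need none of these steps, because we do not select a disc. We integrate (1) over the position of the disc, and the shape of Ω drops out by Fubini's theorem. Integrating over translates is a classical device; I take it from Lieb's work [5] on the Dirichlet eigenvalue of an intersection of two domains.

Section 2 is the complete proof of Theorem 1 and uses nothing from the later sections. Section 3 uses the same method to prove two extensions, which also appear to be new.

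**Theorem 2.** For every integer $k\ge0$,
$$
\lambda_{k+1}\le\frac{8\pi}{|\Omega|}\bigl(\sqrt k+\sqrt{3n}\bigr)^2 .
$$

**Theorem 3.** With $F=\sum_{j=1}^n\operatorname{dist}(\Phi_j,\mathbb Z)$,
$$
\lambda_1\le240\pi\,\frac{F}{|\Omega|}.
$$

Theorem 2 reduces to Theorem 1 when $k=0$, and to Kröger's bound [4] when $n=0$. Since $F\le n/2$, Theorem 3 also implies the Colbois–Savo bound. I do not claim that these constants are optimal. For completeness, Section 4 treats the other upper bound of [3], which is stated in terms of cuts, and removes a factor $n$ from it.

## 2. Proof of Theorem 1

Choose a point $p_j$ in the interior of each hole, and let $\theta_j$ be the polar angle about $p_j$. The closed form $A-\sum_j\Phi_j\,d\theta_j$ has zero circulation around every hole, so it is exact:

$$
A=df_0+\sum_{j=1}^n\Phi_j\,d\theta_j\quad\text{on }\overline\Omega. \tag{2}
$$

Fix $r>0$. For $y\in\mathbb R^2$, consider the cone function

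$$
\varphi_y(x)=\sqrt{\frac{6}{\pi r^4}}\;\bigl(r-|x-y|\bigr)_+ ,
\qquad\text{so that}\qquad
\int_{\mathbb R^2}\varphi_y^2\,dx=1,\quad\int_{\mathbb R^2}|\nabla\varphi_y|^2\,dx=\frac6{r^2}.
$$

Put $m(y)=\int_\Omega\varphi_y^2\,dx$ and $e(y)=\int_\Omega|\nabla\varphi_y|^2\,dx$. Then $m\le1$. Since $\varphi_y(x)$ depends only on $x-y$, Fubini's theorem gives

$$
\int_{\mathbb R^2}m(y)\,dy=|\Omega|,\qquad\int_{\mathbb R^2}e(y)\,dy=\frac{6}{r^2}\,|\Omega|. \tag{3}
$$

Let $E=\bigcup_j\overline B(p_j,r)$, so that $|E|\le n\pi r^2$. If $y\notin E$, the disc $\overline B(y,r)$ contains no $p_j$, so each $\theta_j$ has a smooth branch near it. Hence

$$
u_y=e^{i(f_0+\sum_j\Phi_j\theta_j)}\,\varphi_y,
$$

extended by zero outside the disc, belongs to $H^1(\Omega)$. By (2), $|\nabla^Au_y|=|\nabla\varphi_y|$. Thus (1) reads

$$
\lambda_1\,m(y)\le e(y)\qquad(y\notin E).
$$

Integrate over $y\in\mathbb R^2\setminus E$. By (3), and because $\int_Em\le|E|\le n\pi r^2$,

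$$
\lambda_1\bigl(|\Omega|-n\pi r^2\bigr)\le\frac{6}{r^2}\,|\Omega| .
$$

If $n\ge1$, choose $r$ with $n\pi r^2=|\Omega|/2$. This gives $\lambda_1\le12/r^2=24\pi n/|\Omega|$. If $n=0$, let $r\to\infty$. ∎

## 3. Two extensions

We keep the notation of Section 2.

### Proof of Theorem 2

We may assume $k\ge1$. Following Kröger [4], we also average over plane waves. Let $\psi_1,\dots,\psi_k$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$. The eigenfunction expansion shows that, for $v\in H^1(\Omega)$,

$$
\lambda_{k+1}\Bigl(\int_\Omega|v|^2-\sum_{l=1}^k|\langle v,\psi_l\rangle|^2\Bigr)\le\int_\Omega|\nabla^Av|^2 .
$$

Fix $y\notin E$ and take $v=e^{i\xi\cdot x}u_y$. Then $|\nabla^Av|^2=|\nabla\varphi_y|^2+|\xi|^2\varphi_y^2$, and Plancherel's theorem gives

$$
\int_{\mathbb R^2}|\langle v,\psi_l\rangle|^2\,d\xi=4\pi^2\int_\Omega\varphi_y^2|\psi_l|^2 .
$$

Averaging over the disc $|\xi|<R$ therefore yields

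$$
\lambda_{k+1}\Bigl(m(y)-\frac{4\pi}{R^2}\sum_{l=1}^k\int_\Omega\varphi_y^2|\psi_l|^2\Bigr)\le e(y)+\frac{R^2}{2}\,m(y).
$$

Integrate over $y\notin E$ as before:

$$
\lambda_{k+1}\Bigl(|\Omega|-n\pi r^2-\frac{4\pi k}{R^2}\Bigr)\le\Bigl(\frac6{r^2}+\frac{R^2}2\Bigr)|\Omega| .
$$

Put $S=\sqrt k+\sqrt{3n}$, and choose $r$ and $R$ so that

$$
n\pi r^2=\frac{\sqrt{3n}}{2S}\,|\Omega|,\qquad\frac{4\pi k}{R^2}=\frac{\sqrt k}{2S}\,|\Omega| .
$$

(If $n=0$, let $r\to\infty$.) The left side becomes $\lambda_{k+1}|\Omega|/2$. The right side becomes $4\pi S\sqrt{3n}+4\pi S\sqrt k=4\pi S^2$. ∎

### Proof of Theorem 3

This time we keep the discs that contain marked points, and damp the trial function near those points. The damping factor is of the type used by Aharonov and Casher [1]. Its energy is computed by the coarea formula, as is done for one pole in [6].

Write $\Phi_j=N_j+\alpha_j$ with $N_j\in\mathbb Z$ and $|\alpha_j|\le1/2$, so that $F=\sum_j|\alpha_j|$. The function $e^{i(f_0+\sum N_j\theta_j)}$ is single-valued on $\overline\Omega$. After this gauge change we may assume $A=\sum_j\alpha_j\,d\theta_j$. If $F=0$, then $A=0$ and $\lambda_1=0$, so assume $F>0$.

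Fix any $y\in\mathbb R^2$ and let $D=\overline B(y,r)$. Let $J_\pm=\{j:p_j\in D,\ \pm\alpha_j>0\}$, and define

$$
a_\pm=\sum_{j\in J_\pm}|\alpha_j|,\qquad a(y)=a_++a_-,\qquad
g_\pm(x)=\sum_{j\in J_\pm}|\alpha_j|\log\frac{|x-p_j|}{2r}.
$$

Then $g_\pm\le0$ on $D$, and $\int_{\mathbb R^2}a(y)\,dy=\pi r^2F$. Take a branch of $f=\sum_{p_j\notin D}\alpha_j\theta_j$ near $D$, and set

$$
w=e^{g_++g_-},\qquad u=e^{if}\,w\,\varphi_y\in H^1(\Omega).
$$

*Energy.* The field $A-df$ is $\nabla(g_+-g_-)$ rotated through a right angle. Since $w\le e^{g_\pm}\le1$ on $D$, the parallelogram law gives

$$
\begin{aligned}
|\nabla^Au|^2&=w^2\,\bigl|\nabla\varphi_y+\varphi_y\nabla(g_++g_-)\bigr|^2+w^2\varphi_y^2\,|\nabla(g_+-g_-)|^2\\
&\le2|\nabla\varphi_y|^2+4\varphi_y^2\sum_\pm e^{2g_\pm}|\nabla g_\pm|^2 .
\end{aligned}
$$

Suppose $J_\pm\neq\emptyset$. Each set $\{g_\pm<t\}$ is bounded and contains all the poles of $g_\pm$. The divergence theorem then gives $\int_{\{g_\pm=t\}}|\nabla g_\pm|=2\pi a_\pm$ for every regular value $t$. By the coarea formula,

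$$
\int_De^{2g_\pm}|\nabla g_\pm|^2\le2\pi a_\pm\int_{-\infty}^0e^{2t}\,dt=\pi a_\pm .
$$

This bound is trivial if $J_\pm=\emptyset$. Since $\varphi_y^2\le6/(\pi r^2)$, we obtain

$$
\int_\Omega|\nabla^Au|^2\le2e(y)+\frac{24}{r^2}\,a(y). \tag{4}
$$

*Mass.* The mean of $\log|x-p|$ over the circle $|x-y|=s$ is $\log\max(s,|y-p|)$, which is at least $\log s$. Hence, for every $p$,

$$
\int_D\varphi_y^2\log\frac{2r}{|x-p|}\,dx\le12\int_0^1t(1-t)^2\log\frac2t\,dt=\log2+\frac{13}{12}<2 .
$$

Using $w^2\ge1+2(g_++g_-)$ and $g_\pm\le0$ on $D$, we get

$$
\int_\Omega|u|^2\ge m(y)+2\int_D\varphi_y^2\,(g_++g_-)\ge m(y)-4a(y). \tag{5}
$$

Insert (4) and (5) into (1) and integrate over all $y\in\mathbb R^2$:

$$
\lambda_1\bigl(|\Omega|-4\pi r^2F\bigr)\le\frac{12}{r^2}\,|\Omega|+24\pi F .
$$

The choice $\pi r^2=|\Omega|/(8F)$ gives $\lambda_1|\Omega|/2\le120\pi F$. ∎

## 4. The bound in terms of cuts

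Suppose that removing closed segments $\Gamma_1,\dots,\Gamma_n$ makes Ω simply connected. Suppose also that their lengths satisfy $0<h_j\le1$ and $\sum_jh_j\le|\Omega|/(2\pi)$. The second upper bound of Colbois and Savo [3, Theorem 5] is

$$
\lambda_1\le\frac{8\pi n}{|\Omega|}\sum_{j=1}^n\frac1{|\log(h_j/2)|}.
$$

Their trial function is a product of logarithmic cutoffs. Taking the minimum instead removes the factor $n$.

**Proposition 4.** Under these hypotheses,
$$
\lambda_1\le\frac{16\pi}{3|\Omega|}\sum_{j=1}^n\frac1{|\log(h_j/2)|}.
$$

*Proof.* We may assume $n\geq1$. Let $q_j$ be the midpoint of $\Gamma_j$, let $\rho_j=h_j/2$, and put

$$
\chi_j(x)=\min\Bigl\{1,\ \frac{2}{|\log\rho_j|}\Bigl(\log\frac{|x-q_j|}{\rho_j}\Bigr)_+\Bigr\},\qquad\chi=\min_j\chi_j .
$$

Then $\int_{\mathbb R^2}|\nabla\chi_j|^2=4\pi/|\log\rho_j|$, and $|\nabla\chi|^2\le\sum_j|\nabla\chi_j|^2$ almost everywhere. Also $\chi=1$ outside the discs $B(q_j,\sqrt{\rho_j})$, so

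$$
\int_\Omega\chi^2\ge|\Omega|-\pi\sum_j\rho_j\ge\tfrac34|\Omega|.
$$

On the simply connected set $\Omega\setminus\bigcup_j\Gamma_j$ we have $A=df$ for some function $f$. For $\varepsilon>0$, the function $(\chi-\varepsilon)_+$ vanishes near the cuts, so $e^{if}(\chi-\varepsilon)_+\in H^1(\Omega)$. Apply (1) and let $\varepsilon\to0$. This gives $\lambda_1\int_\Omega\chi^2\le\int_\Omega|\nabla\chi|^2$, and the claim follows. ∎
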